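\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title[Sharp stochastic stability of conservative flows]{A sharp criterion for the stochastic stability of conservative flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a flow on a closed $d$-dimensional manifold that preserves a density $u_0$ bounded above and below. Qi, Shen and Yi proved that $u_0$ is stochastically stable under non-degenerate noise if it lies in $W^{1,p}$ for some $p>d$ and no other invariant density lies in $W^{1,2}$. We show that the second condition is also necessary, and that the resulting criterion holds down to the critical space $W^{1,d}$. Under their hypotheses the stationary densities converge uniformly. Without any ergodicity, every fixed noise has a zero-noise limit, which we identify and which is attained strongly in $W^{1,2}$.

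Two constructions in each dimension $d\ge2$ show that these results are sharp. The first is a smooth ergodic flow with a positive H\"older continuous invariant density satisfying $|\nabla u_0|\le C/|x|$, for which additive Brownian noise has a Dirac mass as a zero-noise limit. The second is a smooth ergodic volume-preserving flow whose stationary densities are unbounded in every H\"older space and in $W^{1,q}$ for every $q>2$.
\end{abstract}

\subjclass[2020]{Primary 37H30, 60J60; secondary 35B25, 35Q84, 37C40}
\keywords{stochastic stability, conservative system, physical measure, first integral, zero-noise limit}

\maketitle
\tableofcontents

\section{\bf Introduction}

A physical measure describes the long-time statistics of a set of orbits of positive volume \cite{Young}. It is called stochastically stable if the stationary measures of small random perturbations converge to it. Most results on this property use some form of hyperbolicity \cite{Kifer}. Qi, Shen and Yi \cite{QSY} showed that conservative flows need none: a physical measure with a sufficiently regular positive density is always stochastically stable.

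Their theorem raises four questions. What is the exact condition for stability? What does the noise select when stability fails? Is regularity of the density needed, and how much? In which topology do the densities converge? This paper answers these questions.

\subsection{Setup}

Let $M$ be a smooth, closed, connected Riemannian manifold of dimension $d\ge2$ and volume one. Write $|E|$ for the volume of $E\subset M$. Let $B$ be a Lipschitz vector field, and let $\varphi^t$ be the flow of $\dot x=B(x)$. We assume throughout that $\varphi^t$ preserves a probability measure $\mu_0$ whose density satisfies $u_0,1/u_0\in L^\infty$. Our regularity hypothesis is
\begin{equation}\tag{\bf H}
u_0\in W^{1,2}\quad\text{and}\quad
\Theta(s):=s^{\frac1d-\frac12}\sup_{|E|\le s}\|\nabla u_0\|_{L^2(E)}\to0\quad\text{as }s\to0 .
\end{equation}
By H\"older's inequality, {\bf(H)} holds if $u_0\in W^{1,d}$. For $d=2$ the two conditions coincide. For $d\ge3$, the condition on $\Theta$ is equivalent to $|\{|\nabla u_0|>t\}|=o(t^{-d})$ as $t\to\infty$. It therefore allows singularities $|\nabla u_0|=o(1/|x|)$, and it implies $u_0\in W^{1,p}$ for all $p<d$.

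The random perturbations are given by their generators
\[
\mathcal L_\ep\psi=\ep^2\left[\dv(a^\ep\nabla\psi)+b^\ep\cdot\nabla\psi\right]+B\cdot\nabla\psi .
\]

\begin{defn}[Admissible classes]
A family $A=\{(a^\ep,b^\ep)\}_\ep$ belongs to the \emph{critical class} $\cA_*$ if
\begin{itemize}
\item the $a^\ep$ are measurable symmetric endomorphisms of $TM$ with $\lambda\le a^\ep\le\lambda^{-1}$ for some $\lambda>0$ independent of $\ep$;
\item each vector field $b^\ep$ lies in $\bigcup_{p>d}L^p$, and $\sup_\ep\|b^\ep\|_d<\infty$.
\end{itemize}
It belongs to the \emph{Brownian class} $\cA_{\rm Br}$ if $a^\ep=I$ and $b^\ep=b$ is smooth and independent of $\ep$.
\end{defn}

The perturbations in \cite{QSY} are the Stratonovich equations
\[
dX_t=(B+\ep^2A_0^\ep)(X_t)\,dt+\ep\sum_iA_i^\ep(X_t)\circ dW^i_t,
\]
assumed uniformly elliptic, with $A_0^\ep$ bounded in $L^p$ and $A_i^\ep$ bounded in $W^{1,p}$ for some $p>d$. Call this class $\cA$. It corresponds to $a^\ep=\frac12\sum_i A_i^\ep\otimes A_i^\ep$ and $b^\ep=A_0^\ep-\frac12\sum_i(\dv A_i^\ep)A_i^\ep$. The Laplacian is a sum of squares of smooth vector fields, so $\cA_{\rm Br}\subset\cA\subset\cA_*$.

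For $A\in\cA_*$ there is a unique probability density $u_\ep\in W^{1,2}$ with
\begin{equation}\label{fpe}
\ep^2\int(a^\ep\nabla u_\ep-b^\ep u_\ep)\cdot\nabla\psi=\int u_\ep B\cdot\nabla\psi,\qquad\forall\psi\in W^{1,2}.
\end{equation}
It is continuous and positive (Appendix \ref{app}). The measure $\mu_\ep$ with density $u_\ep$ is the \emph{stationary measure}.

\begin{defn}[Stochastic stability]
An invariant measure $\mu$ is \emph{stochastically stable} with respect to a class of perturbations if $\mu_\ep\to\mu$ weakly* as $\ep\to0$ for every $A$ in that class.
\end{defn}

Finally, the space of \emph{Sobolev first integrals} is
\[
\cI:=\{\phi\in W^{1,2}:\ B\cdot\nabla\phi=0\ \text{a.e.}\}.
\]
Since the maps $\varphi^t$ are bi-Lipschitz, a function $\phi\in W^{1,2}$ lies in $\cI$ if and only if $\phi\circ\varphi^t=\phi$ a.e.\ for each $t$. The space $\cI$ is stable under truncation.

\subsection{Statement of main results}

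The main theorem of \cite{QSY} assumes $u_0\in W^{1,p_0}$ with $p_0>d$, and $A\in\cA$. It bounds $u_\ep$ in $W^{1,2}$, and from above and below. It concludes that if $\mu_0$ is the only invariant measure with a density in $W^{1,2}$, then $u_\ep\to u_0$ weakly in $W^{1,2}$ and strongly in $L^q$ for all $q<\infty$. Our first result strengthens this.

\begin{thmx}\label{thmA}
Assume {\bf(H)}.
\begin{enumerate}
\item For every $A\in\cA_*$ and $q<\infty$, we have $\|\log u_\ep\|_{1,2}+\|u_\ep\|_q+\|1/u_\ep\|_q\lesssim1$.
\item The following are equivalent:
\begin{enumerate}
\item $\mu_0$ is stochastically stable with respect to $\cA_*$;
\item $\mu_0$ is stochastically stable with respect to $\cA_{\rm Br}$;
\item $\cI$ contains only the constants;
\item $\mu_0$ is the only invariant probability measure with a density in $W^{1,2}$.
\end{enumerate}
They hold in particular if $\mu_0$ is physical.
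\item If these conditions hold and $A\in\cA_*$, then $u_\ep\to u_0$ in $L^q$ for all $q<\infty$. If moreover $u_0\in W^{1,p}$ and $\|b^\ep\|_p\lesssim1$ for some $p>d$, then $u_\ep\to u_0$ uniformly.
\end{enumerate}
\end{thmx}

\begin{rem}
We compare Theorem \ref{thmA} with earlier work.
\begin{itemize}
\item[(i)] The hypotheses of \cite{QSY} imply those of the last sentence of (3), so the convergence there is in fact uniform. For $d\ge2$, uniform convergence is obtained in \cite{QSY} only for smoother data and under the existence of a spanning family of symmetries of the flow. Aizicovici and Young \cite{AY} had treated flows on the circle, and volume-preserving flows with homogeneous noise.
\item[(ii)] In \cite{QSY}, instability is proved when there is a second positive invariant density in $W^{1,p}$ with $p>d$. The implication (b)$\Rightarrow$(d) closes the gap between this condition and the sufficient one.
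\item[(iii)] Sobolev first integrals are known to govern other problems with a large incompressible drift, such as the limit of the principal eigenvalue \cite{BHN,LL}. See also \cite{CKRZ} for the related criterion for enhanced dissipation.
\end{itemize}
\end{rem}

The second result makes no assumption on the dynamics. It applies in particular to every $A\in\cA_*$ that does not depend on $\ep$.

\begin{thmx}\label{thmB}
Assume {\bf(H)}, and if $d=2$ assume that $u_0\in W^{1,p}$ for some $p>2$. Let $A\in\cA_*$ be such that $a^\ep\to a$ in measure and $b^\ep\to b$ in $L^p$ for some $p>2$. Then there is a unique function $u_*$ with $u_*/u_0\in\cI\cap\bigcap_{q<\infty}L^q$ and $\int u_*=1$ such that
\begin{equation}\label{limit}
\int(a\nabla u_*-bu_*)\cdot\nabla\phi=0,\qquad\forall\phi\in\cI .
\end{equation}
It is positive a.e., and $u_\ep\to u_*$ strongly in $W^{1,2}$ and in $L^q$ for all $q<\infty$.
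\end{thmx}

Equation \eqref{limit} is a stationary form of the averaging principle. For averaging at the level of processes, see \cite{FW} and the Dirichlet form approach of \cite{BvR,BR}. Theorem \ref{thmB} needs no description of the space of orbits.

\begin{rem}
Strong $W^{1,2}$ convergence can fail in $\cA$ if the coefficients do not converge. On $\T^d=\R^d/\mathbb Z^d$, let $\dv B=0$, $j=\lceil\ep^{-2}\rceil$ and $u_\ep=1+\frac1{2\pi j}\sin(2\pi jx_1)$. Then \eqref{fpe} holds with $a^\ep=I$ and the uniformly bounded drift $b^\ep=(\nabla u_\ep-\ep^{-2}(u_\ep-1)B)/u_\ep$.
\end{rem}

One might hope that a physical measure with a positive continuous density is always stochastically stable. This is false, and {\bf(H)} is the threshold. For a modulus of continuity $\omega$, let $C^\omega$ be the space of functions with modulus a multiple of $\omega$.

\begin{thmx}\label{thmC}
Let $d\ge2$, and let $\omega$ be a modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. There is a $C^\infty$ vector field $B$ on $\T^d$, vanishing only at the origin, with an ergodic invariant probability measure $\mu_0$ such that the following hold.
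\begin{enumerate}
\item The density $u_0$ is positive, belongs to $C^\omega$, is smooth away from the origin, and satisfies $|\nabla u_0(x)|\le C/|x|$. In particular $\mu_0$ is physical, and $u_0\in W^{1,p}$ for all $p<d$.
\item For $dX_t=B(X_t)\,dt+\sqrt2\,\ep\,dW_t$, both $\mu_0$ and the Dirac mass $\delta_0$ are weak* limit points of $\mu_\ep$ as $\ep\to0$.
\end{enumerate}
\end{thmx}

Thus neither Theorem \ref{thmA} nor Theorem \ref{thmB} extends to $W^{1,p}$ with $p<d$, or to any modulus of continuity weaker than Lipschitz. For $d\ge3$ the example has $\Theta(s)=O(1)$, so the $o(1)$ in {\bf(H)} cannot be replaced by $O(1)$. Stochastically unstable absolutely continuous measures are known for piecewise expanding maps \cite{BK} and for specially designed perturbations of intermittent maps \cite{AT}. Here the flow is smooth and the noise is additive Brownian motion.

The last result shows that the topologies in Theorems \ref{thmA} and \ref{thmB} are optimal, even for smooth data.

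\begin{thmx}\label{thmD}
Let $d\ge2$ and let $\omega$ be a modulus of continuity. If $d=2$, assume that $\int_0^1\omega(t)\,dt/t<\infty$. There are a $C^\infty$ divergence-free vector field on $\T^d$, ergodic with respect to the volume, and a perturbation $A\in\cA_{\rm Br}$ such that
\[
\limsup_{\ep\to0}\|u_\ep\|_{C^\omega}=\infty\qquad\text{and}\qquad\limsup_{\ep\to0}\|u_\ep\|_{1,q}=\infty\quad\forall q>2 .
\]
\end{thmx}

The choice $\omega(t)=(\log t)^{-2}$ for small $t$ excludes all H\"older bounds at once. So the symmetry hypothesis under which \cite{QSY} obtains $W^{1,q}$ bounds and $C^\alpha$ convergence cannot be replaced by ergodicity. Loss of regularity caused by \emph{singular} divergence-free drifts is studied in \cite{SSSZ,FS}. In Theorem \ref{thmD} the drift is one smooth field, and only its amplitude relative to the noise grows.

\subsection{Some consequences}

Suppose that $u_0$ is as in Theorem \ref{thmB} and that $\cI$ contains a non-constant $\phi$. Then \emph{no} invariant measure is stochastically stable. Indeed, if $u_*$ is the limit for some $A\in\cA_{\rm Br}$, then $u_*\nabla\phi\not\equiv0$. By \eqref{limit}, the smooth drifts $b$ leading to this same limit lie in a proper closed affine subspace.

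The limit can often be computed. The rotation of the round sphere $\mathbb S^2$ is given in \cite{QSY} as a flow to which the symmetry hypothesis does not apply. Here $\cI$ consists of the $W^{1,2}$ functions of the latitude $\vartheta$. For $A\in\cA_{\rm Br}$, let $\bar b(\vartheta)$ be the mean of the northward component of $b$ over a circle of latitude. Theorem \ref{thmB} gives $u_\ep\to c\exp\int_0^\vartheta\bar b$ strongly in $W^{1,2}$.

We do not treat degenerate noise or unbounded densities. We also leave open whether Theorem \ref{thmB} holds for $d=2$ under {\bf(H)} alone.

\subsection{Organization and notations}

Section \ref{sec-est} contains the uniform estimates. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec-main}, and Theorems \ref{thmC} and \ref{thmD} in Section \ref{sec-ex}. Appendix \ref{app} collects standard facts on stationary Fokker-Planck equations.

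Integrals without a domain are over $M$ with respect to the volume. The norms of $L^p$ and $W^{1,p}$ are $\|\cdot\|_p$ and $\|\cdot\|_{1,p}$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $\ep$.

\section{\bf Uniform estimates at the critical regularity}\label{sec-est}

In this section we assume {\bf(H)} and $A\in\cA_*$. Set
\[
h_\ep:=\frac{u_\ep}{u_0},\qquad v_\ep:=\log h_\ep,\qquad\beta^\ep:=b^\ep-a^\ep\nabla\log u_0,\qquad\Lambda:=\lambda^{-1}\|u_0\|_\infty\|1/u_0\|_\infty .
\]

\begin{thm}\label{thm-est}
The following hold.
\begin{enumerate}
\item $\|v_\ep\|_{1,2}\lesssim1$, and $\int e^{q|v_\ep|}\lesssim1$ for each $q<\infty$.
\item If $\beta^\ep\in L^p$ with $p>d$, and $\sigma:=\frac1d-\frac1p$, then for all integers $k\ge1$,
\[
\|v_\ep\|_\infty\le C\|\beta^\ep\|_p,\qquad\|v_\ep\|_\infty\le2^{k/2}\|v_\ep\|_2+C2^{-k\sigma}\|\beta^\ep\|_p .
\]
Here $C$ depends only on $M$, $p$ and $\Lambda$. In particular it depends neither on $B$ nor on $\ep$.
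\end{enumerate}
\end{thm}

As in \cite{QSY}, and in the drift-independent bounds of \cite{BKNR}, the starting point is that the large drift disappears when the equation is tested with a function of the solution. We then use the level set method of Maz'ya and Talenti \cite{Mazya,Talenti} in place of Moser iteration.

We drop the index $\ep$ when it is fixed. For each $\ep$ we have $v\in W^{1,2}\cap L^\infty$, and \eqref{fpe} reads
\begin{equation}\label{fpe-v}
\ep^2\int u_0h\,(a\nabla v-\beta)\cdot\nabla\psi=\int u_0h\,B\cdot\nabla\psi,\qquad\forall\psi\in W^{1,2}.
\end{equation}
The invariance of $\mu_0$ and the boundedness of $u_0B$ give
\begin{equation}\label{inv}
\int u_0B\cdot\nabla\psi=0,\qquad\forall\psi\in W^{1,1}.
\end{equation}

\begin{lem}\label{lem-energy}
Let $g\ge0$ be a continuous function on $\R$ or the indicator of an open interval, and let $\phi\in\cI\cap L^\infty$. Then
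\begin{gather}
\int u_0\,g(v)\,(a\nabla v-\beta)\cdot\nabla v=0,\qquad\int g(v)|\nabla v|^2\le\Lambda^2\int g(v)|\beta|^2,\label{energy}\\
\int u_0\,(a\nabla v-\beta)\cdot(\nabla\phi-\phi\nabla v)=0.\label{logid}
\end{gather}
\end{lem}

\begin{proof}
Take $\psi=\int_0^ve^{-t}g(t)\,dt$ in \eqref{fpe-v}. Then $h\nabla\psi=g(v)\nabla v$ is the gradient of $\int_0^vg$, so the right-hand side vanishes by \eqref{inv}. This is the identity in \eqref{energy}. The inequality follows from ellipticity and the Cauchy-Schwarz inequality.

Next take $\psi=\phi e^{-v}$, so that $h\nabla\psi=\nabla\phi-\phi\nabla v$. Since $B\cdot\nabla\phi=0$, the right-hand side of \eqref{fpe-v} equals $-\int u_0B\cdot\nabla(\phi v)=0$.
\end{proof}

Let $t_1$ be a median of $v$. For $k\ge2$ let $t_k:=\inf\{t:|\{v>t\}|\le2^{-k}\}$. Then $t_k$ is non-decreasing and
\[
|\{v>t_k\}|\le2^{-k}\le|\{v\ge t_k\}|,\qquad\forall k\ge1 .
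\]
The sets $E_k:=\{t_k<v<t_{k+1}\}$ are disjoint, and $|E_k|\le2^{-k}$.

\begin{lem}\label{lem-level}
We have $t_{k+1}-t_k\le C\Lambda\,2^{k(\frac12-\frac1d)}\|\beta\|_{L^2(E_k)}$ for all $k\ge1$, where $C$ depends only on $M$.
\end{lem}

\begin{proof}
The function $y:=\min\{(v-t_k)_+,t_{k+1}-t_k\}$ vanishes on a set of measure at least $\frac12$. The Sobolev-Poincar\'e inequality therefore gives $\|y\|_{d/(d-1)}\le C\|\nabla y\|_1$. Moreover, $y=t_{k+1}-t_k$ on a set of measure at least $2^{-k-1}$, and $\nabla y=1_{E_k}\nabla v$. By \eqref{energy},
\[
(t_{k+1}-t_k)\,2^{-(k+1)(1-\frac1d)}\le C|E_k|^{\frac12}\|\nabla v\|_{L^2(E_k)}\le C\Lambda\,2^{-\frac k2}\|\beta\|_{L^2(E_k)}.\qedhere
\]
\end{proof}

The same proof applies to $-v$, with the median $-t_1$.

\begin{proof}[Proof of Theorem \ref{thm-est}]
(1) By Lemma \ref{lem-level}, {\bf(H)} and H\"older's inequality,
\[
t_{k+1}-t_k\lesssim\Theta(2^{-k})+\|b^\ep\|_{L^d(E_k)} .
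\]
Since the sets $E_k$ are disjoint, summation gives
\[
t_{k+1}-t_1\lesssim\sum_{j=1}^k\Theta(2^{-j})+k^{1-\frac1d}\|b^\ep\|_d .
\]
The right-hand side is $o(k)$, uniformly in $\ep$. Hence, for each $q<\infty$,
\[
\int_{\{v>t_1\}}e^{q(v-t_1)}\le\sum_{k\ge1}2^{-k}e^{q(t_{k+1}-t_1)}\lesssim1 .
\]
Arguing in the same way for $-v$, we get $\int e^{q|v-t_1|}\lesssim1$. The normalization $\int u_0e^v=1$ then gives $|t_1|\lesssim1$. Finally, $\|\nabla v\|_2\le\Lambda\|\beta\|_2\lesssim1$ by \eqref{energy}.

(2) Lemma \ref{lem-level} and H\"older's inequality now give $t_{k+1}-t_k\le C2^{-k\sigma}\|\beta\|_p$. Therefore
\[
\operatorname{ess\,sup}v\le\lim_{j\to\infty}t_j\le t_k+C2^{-k\sigma}\|\beta\|_p ,
\]
and likewise for $-v$. Taking $k=1$ bounds the oscillation of $v$ by $C\|\beta\|_p$. Since $\int u_0e^v=\int u_0$, we have $\operatorname{ess\,inf}v\le0\le\operatorname{ess\,sup}v$, and the first estimate follows. The second follows from Chebyshev's inequality, which gives $t_k\le2^{k/2}\|v\|_2$.
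\end{proof}

\section{\bf Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec-main}

\begin{lem}\label{lem-compact}
Assume {\bf(H)} and $A\in\cA_*$. Every sequence $\ep\to0$ has a subsequence along which $v_\ep\to v_*$ weakly in $W^{1,2}$ and $h_\ep\to e^{v_*}$ in $L^q$ for all $q<\infty$. The limit satisfies $v_*\in\cI$ and $\int u_0e^{v_*}=1$.
\end{lem}

\begin{proof}
By Theorem \ref{thm-est}(1), a subsequence of $v_\ep$ converges weakly in $W^{1,2}$ and a.e., and $h_\ep$ is bounded in every $L^q$. This gives the convergence and the normalization.

For smooth $\psi$ the left-hand side of \eqref{fpe-v} is $O(\ep^2)$, so $\int u_0e^{v_*}B\cdot\nabla\psi=0$. Applying \eqref{inv} to $e^{v_*}\psi\in W^{1,1}$, we obtain $\int u_0e^{v_*}\psi\,B\cdot\nabla v_*=0$ for all smooth $\psi$. Hence $v_*\in\cI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (1) follows from Theorem \ref{thm-est}(1). We turn to (2).

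(c)$\Rightarrow$(a). Each limit $v_*$ in Lemma \ref{lem-compact} is constant, and hence zero. So $u_\ep\to u_0$ in $L^q$ for all $q<\infty$.

(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Fix a smooth $b$ and take $a=I$. Then $\beta=b-\nabla\log u_0\in L^2$ does not depend on $\ep$. Since $\mu_\ep\to\mu_0$, Lemma \ref{lem-compact} shows that $v_\ep\to0$ weakly in $W^{1,2}$. By \eqref{energy} with $g=1$,
\[
\int u_0|\nabla v_\ep|^2=\int u_0\beta\cdot\nabla v_\ep\to0 .
\]
We may therefore pass to the limit in \eqref{logid}, and find
\[
\int(u_0b-\nabla u_0)\cdot\nabla\phi=0,\qquad\forall\phi\in\cI\cap L^\infty .
\]
Subtracting the same identity for $b=0$ gives $\int u_0b\cdot\nabla\phi=0$ for every smooth $b$. So $\phi$ is constant. By truncation, every element of $\cI$ is constant.

(c)$\Leftrightarrow$(d). If $\cI$ has a non-constant element, then by truncating it and adding a constant we get a bounded positive non-constant $\phi\in\cI$. A multiple of $u_0\phi\in W^{1,2}$ is then a second invariant probability density. Conversely, if $u\in W^{1,2}$ is an invariant probability density, then $u/u_0$ is an invariant function and $\min\{u/u_0,k\}\in\cI$ for all $k>0$. So (c) forces $u=u_0$.

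A physical invariant measure equivalent to the volume is ergodic \cite[Section 3.2]{QSY}, and ergodicity implies (c).

(3) The $L^q$ convergence was proved above, and $\|v_\ep\|_2\to0$ by Lemma \ref{lem-compact}. Under the additional assumption we have $\|\beta^\ep\|_p\lesssim1$. Theorem \ref{thm-est}(2) then gives $\limsup_{\ep\to0}\|v_\ep\|_\infty\le C2^{-k\sigma}$ for every $k$. Hence $v_\ep\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
After decreasing $p>2$, we may assume that $u_0\in W^{1,p}$. Then $\beta^\ep\to\beta:=b-a\nabla\log u_0$ in $L^p$. In terms of $h_*=u_*/u_0$, equation \eqref{limit} reads
\begin{equation}\label{limit-h}
\int u_0(a\nabla h_*-\beta h_*)\cdot\nabla\phi=0,\qquad\forall\phi\in\cI .
\end{equation}

\step{Step 1} We prove uniqueness. Let $y$ be the difference of two normalized solutions of \eqref{limit-h}. Testing with $\min\{y_+,t\}\in\cI$ gives
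\[
\|\nabla y\|_{L^2(\{0<y<t\})}\le\Lambda t\,\|\beta\|_{L^2(\{0<y<t\})} .
\]
By Lemma \ref{lem-sign}, $y$ does not change sign. Since $\int u_0y=0$, we get $y=0$.

\step{Step 2} We prove existence and convergence. By \eqref{energy} with $g(t)=e^{2t}$ and Theorem \ref{thm-est}(1), we have $\|\nabla h_\ep\|_2\le\Lambda\|h_\ep\beta^\ep\|_2\lesssim1$. Along a subsequence as in Lemma \ref{lem-compact}, $h_\ep\to h_*:=e^{v_*}\in\cI$ weakly in $W^{1,2}$, and $\beta^\ep h_\ep\to\beta h_*$ strongly in $L^2$.

The right-hand side of \eqref{fpe-v} vanishes for $\psi\in\cI$. Passing to the limit gives \eqref{limit-h}. It also vanishes for $\psi=h_\ep-h_*$, by \eqref{inv}. Thus
\[
\int u_0\,a^\ep\nabla(h_\ep-h_*)\cdot\nabla(h_\ep-h_*)=\int u_0\,(\beta^\ep h_\ep-a^\ep\nabla h_*)\cdot\nabla(h_\ep-h_*).
\]
On the right, the first bracket converges strongly in $L^2$ and the gradient tends weakly to zero. Hence $\nabla h_\ep\to\nabla h_*$ in $L^2$, and $\nabla u_\ep=u_0\nabla h_\ep+h_\ep\nabla u_0$ converges in $L^2$ as well. By Step 1 the whole family converges.
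\end{proof}

\section{\bf Proof of Theorems \ref{thmC} and \ref{thmD}}\label{sec-ex}

\subsection{A convex family of ergodic flows}

Both examples come from an irrational linear flow with a stopping point, in the spirit of the Stepanoff flows \cite{Oxtoby}. Fix a unit vector $e\in\R^d$ with rationally independent coordinates. Let $r$ be the distance to the origin in $\T^d$, and identify $\{r<\frac12\}$ with a Euclidean ball. Write $\hat x=x/r$ and $D_\rho=\{r\le\rho\}$. Fix a smooth non-decreasing function $\chi$ that vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

For $f\in C^\infty(\T^d)$ that is constant on $\{r\ge\frac14\}$, set
\[
J_f:=x\cdot\nabla f+(d-1)f,\qquad V_f:=J_f\,e-(e\cdot\nabla f)\,x .
\]
Both are linear in $f$. In the ball we have $J_f=r^{2-d}\pa_r(r^{d-1}f)$ and
\begin{equation}\label{Omega}
(V_f)_i=\sum_j\pa_j\Omega_{ij},\qquad\Omega_{ij}:=f\,(e_ix_j-x_ie_j).
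\end{equation}
Since $\Omega$ is antisymmetric, $\dv V_f=0$.

Let $\cF$ be the set of $f\in C^\infty(\T^d)$ that equal $1$ on $\{r\ge\frac14\}$, vanish to infinite order at the origin, and satisfy $J_f\ge0$. It is a closed convex subset of $C^\infty(\T^d)$, and its elements are non-negative.

Let $D$ be either $\{0\}$ or a set $\{r\le R(\hat x)\}$, with $R:\mathbb S^{d-1}\to(0,\frac18]$ smooth. We say that $f\in\cF$ is \emph{adapted to $D$} if $\{J_f=0\}=D$. In the second case, $\chi_D:=\chi(r/R(\hat x))$ is adapted to $D$.

\begin{lem}\label{lem-erg}
Let $f$ be adapted to $D$. Let $w>0$ be smooth away from the origin, with $w$ and $1/w$ bounded, and suppose that $B=wV_f$ is smooth. Then $B$ vanishes exactly on $D$, its flow preserves $w^{-1}dx$, and every invariant measurable function is a.e.\ constant on $\T^d\setminus D$.
\end{lem}

\begin{proof}
The function $f$ vanishes exactly on $D$. As $f\ge0$, its gradient also vanishes there, and so does $B$. The invariance of $w^{-1}dx$ follows from Liouville's theorem on $\T^d\setminus D$.

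Let $k=f^{1/(d-1)}$. Define $\Psi(x)=k(x)x$ for $r<\frac14$, and $\Psi(x)=x$ elsewhere. This map preserves rays, and $|\Psi|^{d-1}=r^{d-1}f$ has positive radial derivative off $D$. So $\Psi$ is a diffeomorphism from $\T^d\setminus D$ onto $\T^d\setminus\{0\}$. From $V_f\cdot\nabla f=(d-1)f\,e\cdot\nabla f$ we get $V_f\cdot\nabla k=k\,e\cdot\nabla f$, and hence
\[
d\Psi(V_f)=kV_f+(V_f\cdot\nabla k)\,x=kJ_f\,e .
\]
Thus $\Psi$ sends $B$ to a positive multiple of $e$. Every line in the direction $e$ that misses the origin is then the image of a single orbit of $B$. These lines cover a set of full measure, so the last claim follows from the ergodicity of the linear flow.
\end{proof}

\subsection{A trap near the stopping point}

The mechanism behind Theorem \ref{thmC} is the following. In an annulus, the orbits oscillate radially in thin channels, and they move slightly faster inward than outward. The density $u_0$ compensates for this difference exactly. Brownian motion, however, averages across the channels with respect to the volume, and so feels a net inward drift. The Lyapunov function below contains a corrector of the kind used in periodic homogenization.

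Set $z:=e\cdot\hat x$ and $G:=500d$.

\begin{lem}\label{lem-trap}
For all $R\in(0,\frac18]$ and $\tau>0$ there is $\rho\in(0,R/8)$ such that, for each $N\ge2G$, there is $\kappa\in(0,1)$ with the following property.

Let $f\in\cF$ and $\Phi>0$. Let $w$ be smooth away from the origin, with $\frac12\le w\le\frac32$ and $|\nabla w|\le(G+2)/r$. Suppose that $B=wV_f$ is smooth, and that on $\mathcal R:=\{2\rho\le r\le R/2\}$,
\[
f=\Phi\,r^{\kappa-1}(2+\sin Nz),\qquad w=1+\frac GN\cos Nz .
\]
Then the stationary density $u$ of $L:=\Delta+\Phi^{-1}B\cdot\nabla$ satisfies $u\le\tau$ on $\{r\ge R\}$.
\end{lem}

\begin{proof}
Below, $C$ depends only on $d$, and $C_R$ only on $d$ and $R$.

\step{Step 1} We construct a Lyapunov function. Put $P(z):=2+\sin Nz$ and $s:=\log r$, and suppose first that $\kappa=0$. On $\mathcal R$ we have $J_f=(d-2)f$ and $e\cdot\nabla f=\Phi r^{-2}\left(-zP+(1-z^2)P'\right)$. Hence, on functions of $(s,z)$,
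\begin{align*}
r^2L={}&\pa_s^2+(d-2)\pa_s+(1-z^2)\pa_z^2-(d-1)z\pa_z\\
&+w\left[(d-1)zP-(1-z^2)P'\right]\pa_s+(d-2)wP(1-z^2)\pa_z .
\end{align*}
Let $F:=r^3e^{\eta(z)}$, where $\eta(0)=0$ and
\[
\eta'(z)=30z+3\sin Nz+\frac{3G}{4N}\sin2Nz .
\]
Since $3wP'=3N\cos Nz+\frac32G(1+\cos2Nz)$, we have $\eta''-3wP'=30-\frac32G$. Therefore
\[
\frac{r^2LF}{F}=3(d+1)+(d-1)z(3wP-\eta')+(1-z^2)\left[30-\tfrac32G+(\eta')^2+(d-2)wP\eta'\right].
\]
Now $0<wP\le\frac92$ and $|\eta'-30z|\le4$. So $|\eta'|\le34$ and $z(3wP-\eta')\le-12+30(1-z^2)$. It follows that
\[
\frac{r^2LF}{F}\le15-9d+(1-z^2)\left[30d-750d+34^2+153(d-2)\right]\le-3 .
\]
The coefficients of $L$ on the compact set $\mathcal R$ do not depend on $\Phi$, and they depend continuously on $\kappa$. So for given $R$, $\rho$ and $N$ we can fix $\kappa\in(0,1)$ such that, with $c_0:=e^{34}$,
\begin{equation}\label{lyap}
LF\le-\frac F{r^2},\qquad\frac{r^3}{c_0}\le F\le c_0r^3,\qquad|\nabla F|\le\frac{37F}r\qquad\text{on }\mathcal R .
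\end{equation}

\step{Step 2} We bound the mass of an annulus. Put
\[
m:=c_0(2\rho)^3,\qquad m':=\frac{(R/2)^3}{2c_0},\qquad R_1:=\frac R{8c_0},\qquad U:=\{R_1/2<r<2R_1\}.
\]
If $\rho/R$ is small in terms of $c_0$, then $U\subset\mathcal R\cap\{2m\le F\le m'\}$. Choose a smooth function $\zeta$ such that $\zeta'\ge0$ is compactly supported in $(m,2m')$ and equals $1$ on $[2m,m']$, with $\zeta''\le2/m$ everywhere and $\zeta''\le0$ on $[2m,\infty)$.

We have $F\le m$ on the inner boundary of $\mathcal R$ and $F\ge2m'$ on the outer boundary. So $\zeta(F)$ extends by constants to a smooth function on $\T^d$. By \eqref{lyap},
\[
L\zeta(F)=\zeta'(F)LF+\zeta''(F)|\nabla F|^2\le-\frac{R_1}{2c_0}1_U+\frac{Cm}{\rho^2} .
\]
Since $\int uL\zeta(F)=0$, we obtain $\int_Uu\le C_R\rho$.

\step{Step 3} We make this bound pointwise. By \eqref{Omega}, the function $h:=wu$ solves
\[
\dv\left[(w^{-1}I+\Phi^{-1}\Omega)\nabla h+h\nabla w^{-1}\right]=0\qquad\text{in }U .
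\]
The matrix $\Phi^{-1}\Omega$ is antisymmetric and bounded by $C$ on $U$, and $|\nabla w^{-1}|\le C_R$ there. We apply the Harnack inequality (Theorem \ref{thm-harnack}) on $\{\frac34R_1\le r\le\frac32R_1\}$. Together with Step 2, it gives $u\le C_R\rho$ on $\{r=R_1\}$.

\step{Step 4} We propagate the bound outward. Let $\tilde w:=1+\chi(2r/R_1)(w-1)$. This function is smooth on $\T^d$, equals $w$ on $\{r\ge R_1\}$, takes values in $[\frac12,\frac32]$, and satisfies $|\nabla\tilde w|\le C_R$. The field $\tilde wV_f$ preserves $\tilde w^{-1}dx$. Let $\tilde u$ be the stationary density of $\Delta+\Phi^{-1}\tilde wV_f\cdot\nabla$. Theorem \ref{thm-est}(2) gives $C_R^{-1}\le\tilde u\le C_R$, whatever $f$ and $\Phi$ are.

On $\{r>R_1\}$, the functions $u$ and $\tilde u$ solve the same equation. Hence $y:=u/\tilde u$ solves
\[
\tilde u\,\Delta y+(2\nabla\tilde u-\Phi^{-1}\tilde uB)\cdot\nabla y=0
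\]
there. By the maximum principle and Step 3, $u\le C_R\rho$ on $\{r\ge R_1\}$. It remains to take $\rho$ small, depending only on $d$, $R$ and $\tau$.
\end{proof}

The essential point is that $\rho$ is independent of $N$ and $\Phi$. We may therefore choose $N$ large to make $w$ continuous, and afterwards $\Phi$ small to make $B$ smooth.

\begin{proof}[Proof of Theorem \ref{thmC}]
We construct radii $\rho_n$, functions $f_n$ adapted to $D_{\rho_n}$, and smooth positive functions $w_n$ equal to $1$ on $D_{\rho_n}$. Let $B_n:=w_nV_{f_n}$, and let $\nu_n$ be the normalization of $w_n^{-1}dx$. Fix a metric for the weak* topology. Start with $\rho_0=\frac18$, $f_0=\chi(r/\rho_0)$ and $w_0=1$. Steps 1--3 describe stage $n\ge1$.

\step{Step 1} We reserve a noise level at which the invariant density is seen. By Lemma \ref{lem-erg}, the Sobolev first integrals of $B_{n-1}$ are constant off $D_{\rho_{n-1}}$. The density of $\nu_{n-1}$ is constant on $D_{\rho_{n-1}}$, so it solves \eqref{limit} with $a=I$ and $b=0$. By Theorem \ref{thmB}, the stationary measures for $B_{n-1}$ converge to $\nu_{n-1}$.

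By Remark \ref{rem-cont}, we can thus choose $\ep_n'<1/n$ and $\tau_n\in(0,1)$ with the following property. For every smooth field within uniform distance $\tau_n$ of $B_{n-1}$, the stationary measure at noise level $\ep_n'$ is within $1/n$ of $\nu_{n-1}$.

\step{Step 2} We define $w_n$. Let $\rho_n$ be given by Lemma \ref{lem-trap} with $R=\rho_{n-1}$ and $\tau=1/n$. Choose a smooth $\xi_n$ with values in $[0,1]$, supported in $(\rho_n,\rho_{n-1})$, equal to $1$ on $[2\rho_n,\rho_{n-1}/2]$, and with $|\xi_n'(r)|\le4/r$. For $N_n\ge2G$ set
\[
w_n:=w_{n-1}+\frac G{N_n}\,\xi_n(r)\cos N_nz .
\]
The increments have disjoint supports, so $\frac12\le w_n\le\frac32$ and $|\nabla w_n|\le(G+2)/r$.

At two points a distance $t$ apart, the values of $w_n-w_{n-1}$ differ by at most $\min\{2G/N_n,(G+2)t/\rho_n\}$. Since $\omega(t)/t\to\infty$, we can fix $N_n$ so large that this is at most $2^{-n}\omega(t)$ for all $t$. Let $\kappa_n$ be given by Lemma \ref{lem-trap}.

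\step{Step 3} We define $f_n$. Choose a smooth $\chi_n$ supported in $[\rho_n,\frac32\rho_{n-1}]$, positive and non-decreasing on $(\rho_n,\frac54\rho_{n-1}]$, and equal to $1$ on $[2\rho_n,\frac54\rho_{n-1}]$. Set
\[
f_n:=f_{n-1}+\Phi_n\,\chi_n(r)\,r^{\kappa_n-1}(2+\sin N_nz).
\]
The added term contributes a positive amount to $J_{f_n}$ on $\{\rho_n<r\le\frac54\rho_{n-1}\}$. On $\{\frac54\rho_{n-1}\le r\le\frac32\rho_{n-1}\}$, the function $J_{f_{n-1}}$ has a positive minimum. So $f_n$ is adapted to $D_{\rho_n}$ if $\Phi_n>0$ is small.

Since $w_n=w_{n-1}$ on the support of $V_{f_{n-1}}$, the field $B_n-B_{n-1}=w_nV_{f_n-f_{n-1}}$ is $\Phi_n$ times a fixed smooth field. We take $\Phi_n<1/n$ so small that also
\[
\|f_n-f_{n-1}\|_{C^n}+\|B_n-B_{n-1}\|_{C^n}\le2^{-n}\min\{\tau_1,\dots,\tau_n\}.
\]

\step{Step 4} We pass to the limit. We have $f_n\to f$ and $B_n\to B$ in $C^\infty$, and $w_n\to w\in C^\omega$ uniformly. On $\{r>\frac32\rho_n\}$ we have $f=f_n$ and $w=w_n$. Hence $f$ is adapted to $\{0\}$, $B=wV_f$, and $|\nabla w|\le(G+2)/r$. By Lemma \ref{lem-erg}, the normalization $\mu_0$ of $w^{-1}dx$ is invariant and ergodic. By Birkhoff's theorem it is physical. This proves (1).

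On $\{2\rho_n\le r\le\rho_{n-1}/2\}$, the functions $f$ and $w$ have the form required in Lemma \ref{lem-trap}, with $\Phi=\Phi_n$. For $\ep_n:=\sqrt{\Phi_n}$ we get $\mu_{\ep_n}(\{r\ge\rho_{n-1}\})\le1/n$, so $\mu_{\ep_n}\to\delta_0$. On the other hand, $\|B-B_{n-1}\|_\infty\le\tau_n$ and $\nu_n\to\mu_0$. By Step 1, $\mu_{\ep_n'}\to\mu_0$.
\end{proof}

\subsection{Absence of higher regularity}

\begin{proof}[Proof of Theorem \ref{thmD}]
Take $a=I$, and fix a smooth $b$ with $b(x)=-x$ on $D_{1/4}$. For $f\in\cF$, let $u^f_\ep$ be the stationary density for $B=V_f$. By Theorem \ref{thm-est}(2) and \eqref{energy}, there is $C_1$, independent of $f$ and $\ep$, such that
\begin{equation}\label{C1}
C_1^{-1}\le u_\ep^f\le C_1,\qquad\|u_\ep^f\|_{1,2}\le C_1 .
\end{equation}

\step{Step 1} We reduce to a density statement. If $d\ge3$, let $X$ be $C^\omega$ or $W^{1,q}$ with $q>2$. If $d=2$, let $X$ be $C^\omega$ for a modulus with $\int_0^1\omega(t)\,dt/t<\infty$. This includes the H\"older spaces, into which the spaces $W^{1,q}$ with $q>2$ embed when $d=2$. The norm of $X$ is lower semicontinuous under weak* convergence of measures. By Remark \ref{rem-cont}, the set
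\[
\cO_{X,n}:=\{f\in\cF:\ \|u^f_\ep\|_X>n\text{ for some }\ep<1/n\}
\]
is therefore open in $\cF$. We show below that it is dense.

For $f\in\cF$ and $t\in(0,1)$, the function $\chi(r/\rho)\,((1-t)f+t)$ belongs to $\cF$ and is adapted to $D_\rho$. Since $f$ vanishes to infinite order at the origin, this function tends to $f$ in $C^\infty$ if we let $t\to0$ and then $\rho\to0$. So the functions adapted to arbitrarily small balls are dense in $\cF$. In particular, the open sets $\{f:J_f>0\text{ on }\{r\ge1/k\}\}$ are dense.

By Baire's theorem, some $f$ is adapted to $\{0\}$ and lies in $\cO_{X,n}$ for all $n$ and countably many prescribed $X$. By Lemma \ref{lem-erg}, $V_f$ then has the required properties. It remains to show that any $f$ adapted to a ball $D_\rho$ is in the closure of $\cO_{X,n}$. Suppose that it is not.

\step{Step 2} Let $d\ge3$. For a field $V_g$ with $g$ adapted to $D$, Lemma \ref{lem-erg} shows that $\cI$ is the space $\cI_D$ of $W^{1,2}$ functions that are constant off $D$. So the limit $u^D$ in Theorem \ref{thmB} depends only on $D$. For the ball,
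\[
u^{D_\rho}=c\exp\left(\tfrac12(\rho^2-r^2)_+\right),\qquad c>0,
\]
because this function satisfies $\nabla u=bu$ in $D_\rho$ and so solves \eqref{limit}.

Let $D^j=\{r\le R_j(\hat x)\}$, where $R_j$ is smooth, $\rho/2\le R_j\le\rho$, and
\[
R_j=\rho/2\ \text{ if }\hat x_1^2+\hat x_2^2\le j^{-2},\qquad R_j=\rho\ \text{ if }\hat x_1^2+\hat x_2^2\ge4j^{-2}.
\]
The function $(1-t)f+t\chi_{D^j}$ is adapted to $D^j$, and it is not in $\cO_{X,n}$ for small $t>0$. Hence $\|u^{D^j}\|_X\le n$ for all $j$.

By \eqref{C1}, a subsequence of $u^{D^j}$ converges weakly in $W^{1,2}$ to a bounded function $u\in\cI_{D_\rho}$ with $\int u=1$. It satisfies \eqref{limit} for all smooth $\phi$ compactly supported in $\{r<\rho\}\setminus\{x_1=x_2=0\}$, since these lie in $\cI_{D^j}$ for large $j$. A plane of codimension two has zero $W^{1,2}$-capacity, so these functions and the constants span a dense subspace of $\cI_{D_\rho}$. By uniqueness, $u=u^{D_\rho}$.

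The constant value of $u^{D^j}$ off $D^j$ therefore tends to $c$. This value is taken in a neighbourhood of
\[
\Sigma:=\{x_1=x_2=0,\ \rho/2<r<\rho\}.
\]
The bound in $X$ now forces $u^{D_\rho}=c$ on $\Sigma$. For $X=C^\omega$ this follows from the Arzel\`a-Ascoli theorem. For $X=W^{1,q}$ it follows from the continuity of the trace $W^{1,q}\to L^q(\Sigma)$, which holds as $q>2$. But $u^{D_\rho}>c$ on $\Sigma$, a contradiction.

\step{Step 3} Let $d=2$. For $g\in\cF$ and $T>0$, put $f_\ep:=(1-T\ep^2)f+T\ep^2g$. For small $\ep$ this function lies in $\cF\setminus\cO_{X,n}$, and $V_{f_\ep}=V_f+\ep^2T(V_g-V_f)$. Apply Theorem \ref{thmB} to the field $V_f$ and the drift $b+T(V_g-V_f)$. It shows that $u_\ep^{f_\ep}$ converges to a function $u$ that is constant off $D_\rho$ and satisfies
\[
\|u\|_X\le n,\qquad u\ge C_1^{-1},\qquad\dv\left(\nabla u+(x-TV_g)u\right)=0\ \text{ in }\{r<\rho\}.
\]

Let $\vartheta$ be the polar angle measured from $e$. Choose a smooth function $P$ on the circle with $0<P\le\rho$, such that $(P\sin\vartheta)'=-k$ on a short open arc $I_k\subset(0,\pi)$, for $k=1,2$. For $\rho'<\rho/2$ take
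\[
g=\chi(r/\rho')\left[(1-\chi(r/\rho))\frac{P(\vartheta)}r+\chi(r/\rho)\right].
\]
Then $rg$ is non-decreasing in $r$, so $g\in\cF$. For $2\rho'\le r\le\rho$ we have $g=P/r$ and $V_g=(P\sin\vartheta)'\,x/r^2$.

Let $\rho'\to0$ along a subsequence. We obtain a function $u^T$ with $\|u^T\|_X\le n$, equal to a constant $c_T\ge C_1^{-1}$ on $\{r\ge\rho\}$. With $r=\rho e^s$, it solves
\[
u^T_{ss}+u^T_{\vartheta\vartheta}+(\rho^2e^{2s}u^T)_s+kTu^T_s=0\qquad\text{for }s<0,\ \vartheta\in I_k .
\]
For $\zeta\in C_c^\infty(I_k)$, and with $u^T(0)$ the value at the origin, set
\[
m_\zeta(s):=\int\zeta\,(u^T-u^T(0))\,d\vartheta,\qquad K_\zeta(s):=\rho^2e^{2s}\int\zeta u^T\,d\vartheta+\int_{-\infty}^sm_{\zeta''}(t)\,dt .
\]
We have $|m_\zeta(s)|\le C_\zeta\,\omega(\rho e^s)$, which is integrable on $(-\infty,0]$ by the assumption on $\omega$. So $K_\zeta$ is bounded and equicontinuous, uniformly in $T$.

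The equation says that $m_\zeta'+kTm_\zeta+K_\zeta$ is constant. The constant is zero, because $m_\zeta$ and $K_\zeta$ tend to zero as $s\to-\infty$. Hence
\[
m_\zeta(s)=-\int_{-\infty}^se^{-kT(s-t)}K_\zeta(t)\,dt .
\]
As $T\to\infty$, it follows that $m_\zeta=O(1/T)$ and $kTm_\zeta(0)+K_\zeta(0)\to0$. Applying the first bound to $\zeta''$ and using dominated convergence, we get $\int_{-\infty}^0m_{\zeta''}\to0$. Taking $\int\zeta=1$, we conclude that
\[
kT\,(u^T(0)-c_T)=\rho^2c_T+o(1)\qquad\text{for both }k=1\text{ and }k=2 .
\]
This forces $c_T\to0$, contradicting $c_T\ge C_1^{-1}$.
\end{proof}

\appendix

\section{\bf Stationary Fokker-Planck equations with rough coefficients}\label{app}

The facts collected here are standard. The truncation argument in Lemma \ref{lem-sign} comes from the theory of non-coercive elliptic equations. See \cite{DV} for the analogue of Theorem \ref{thm-exist} on bounded domains.

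\begin{thm}[{\cite{Serrin}; see also \cite[Chapter 8]{GT}}]\label{thm-harnack}
Let $U\subset\R^d$ be a domain. Let $a$ be a bounded measurable matrix, not necessarily symmetric, with $\xi\cdot a\xi\ge\lambda|\xi|^2$, and let $c\in L^p(U)$ with $p>d$. Every $W^{1,2}$ solution of $\dv(a\nabla u-cu)=0$ is continuous. If $u\ge0$ and $K\subset U$ is compact, then $\max_Ku\le C\min_Ku$, where $C$ depends only on $U$, $K$, $p$, $\lambda$, and bounds for $\|a\|_\infty$ and $\|c\|_p$.
\end{thm}

\begin{lem}\label{lem-sign}
Let $y\in W^{1,2}$ and $\gamma\in L^2$ satisfy $\|\nabla y\|_{L^2(\{0<y<t\})}\le t\|\gamma\|_{L^2(\{0<y<t\})}$ for all $t>0$. Then $y>0$ a.e.\ or $y\le0$ a.e.
\end{lem}

\begin{proof}
As $t\to0$, the functions $t^{-1}\min\{y_+,t\}$ tend to $1_{\{y>0\}}$ in $L^2$, and their gradients tend to zero in $L^2$. Since $M$ is connected, $1_{\{y>0\}}$ is constant.
\end{proof}

\begin{thm}\label{thm-exist}
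For $A\in\cA_*$ and each $\ep$, equation \eqref{fpe} has a unique solution $u_\ep\in W^{1,2}$ with $\int u_\ep=1$. It is continuous and positive.
\end{thm}

\begin{proof}
Let $c=b^\ep+\ep^{-2}B$, which lies in $L^p$ for some $p>d$. The operator $u\mapsto-\dv(a^\ep\nabla u-cu)$ from $W^{1,2}$ to its dual is a compact perturbation of an isomorphism, so it has index zero. Its range annihilates the constants, so its kernel is non-trivial.

Testing the equation for an element $y$ of the kernel with $\min\{y_+,t\}$, we see from Lemma \ref{lem-sign} that $y$ does not change sign. Hence the kernel is spanned by one non-negative function. Theorem \ref{thm-harnack} gives continuity and positivity.
\end{proof}

\begin{rem}\label{rem-cont}
Fix $\ep$, $a=I$ and a smooth $b$. If $B_k$ and $B$ are smooth and $B_k\to B$ uniformly, then the stationary measures converge weakly*. Indeed, any limit point $\mu$ satisfies $\int\mathcal L_\ep\psi\,d\mu=0$ for all smooth $\psi$. It has a smooth density by elliptic regularity, and Theorem \ref{thm-exist} identifies it.
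\end{rem}

\end{document}
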